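# Recursion Relations and Complex Geometries for Spin Network Amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin networks are the vertex amplitudes of SU(2) BF theory. For the simplest of them, the 6j symbol, the quantum and classical theories match exactly. The amplitude obeys a recursion of order two, and the classical equations have two solutions, real or complex, which govern its behaviour at large spin.

We prove this matching for every 3-edge-connected graph, of any valence, in the discrete-coherent basis. The number of independent translates of the amplitude equals the number of complex stationary points. Both are given by the derivative at 2 of a chromatic polynomial. For the 20j symbol this number is 888.

We also find the exact selection rule: an amplitude is nonzero at infinitely many multiples of a label precisely when the label is a nonnegative combination of simple loops.

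Finally we obtain the large spin expansion for generic labels, including classically forbidden ones. Along almost every ray the shortest recursion has one characteristic root for each complex geometry.

## 1 Introduction

The 6j symbol is the wave function of a tetrahedron in 3d gravity [23]. It satisfies three-term recursion relations in its spins [25], which quantize the Hamiltonian constraint [5]. At large spin their two solutions behave as $e^{\pm iS}$, where $S$ is the Regge action. If the six lengths do not fit a Euclidean tetrahedron, then $S$ is complex and the symbol decays exponentially. We show that the same picture holds on a general graph.

### Spin Network Amplitudes

Let $\Gamma=(V,E)$ be a finite graph. Multiple edges are allowed, but each edge has two distinct ends. An edge $e$ consists of two half-edges $h,\bar h$. A *corner* is a pair of distinct half-edges at one vertex. A *label* is a family of integers $k_{hh'}$ on the corners such that

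$$\sum_{h'}k_{hh'}=\sum_{h'}k_{\bar hh'}\equiv 2j_e\qquad\text{for every }e=\{h,\bar h\}.\tag{1}$$

The labels form a lattice $\mathcal L$.

For spinors write $[z|w\rangle=z^0w^1-z^1w^0$ and $\check z=(-\bar z^1,\bar z^0)$, and let $d\mu=\pi^{-2}e^{-\langle z|z\rangle}d^4z$. Orient the edges and order each corner. For $k\ge0$, the amplitude in the discrete-coherent basis is

$$A(k)=\int\prod_e d\mu(z_e)\prod_{\text{corners}}\frac{[z_h|z_{h'}\rangle^{k_{hh'}}}{k_{hh'}!},\tag{2}$$

where $z_h=z_e$ and $z_{\bar h}=\check z_e$ if $e$ starts at $h$. We put $A(k)=0$ for all other labels. On a trivalent graph the spins determine $k$, and $A$ is the standard spin network evaluation up to sign.

A *simple loop* is a closed path with no repeated edge. We identify a collection $L$ of edge-disjoint simple loops with the indicator function of the corners it uses. Our starting point is the formula of Freidel and Hnybida [12], [16, Theorem 6.2.4]:

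$$\sum_kA(k)\tau^k=\frac1{P(\tau)^2},\qquad P(\tau)=1+\sum_{L\ne\emptyset}\pm\,\tau^L.\tag{3}$$

In particular $A(k)$ is an integer. The signs will play no role.

### Results

Let $\mathcal C\subset\mathcal L_{\mathbb R}$ be the cone spanned by the simple loops. By (3) the amplitude vanishes outside $\mathcal C$. Inside $\mathcal C$ it is an alternating Racah sum, which could conceivably cancel along a whole ray. Theorem 2.3 shows that this never happens.

A *recursion relation* is an identity $\sum_\delta p_\delta(k)A(k+\delta)=0$ with finitely many polynomial coefficients. The *rank* of $A$ is the largest number of its translates that satisfy no nontrivial relation of this kind.

Let $H$ be the graph whose vertices are the half-edges of $\Gamma$. Its edges, which we call *links*, are the corners and the pairs $\{h,\bar h\}$. For 3-edge-connected $\Gamma$, Theorems 3.5 and 4.3 give our main result:

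$$\operatorname{rank}A\;=\;\#\{\text{complex stationary points at a generic label}\}\;=\;-\tfrac12\,\mathrm{chr}_H'(2),\tag{4}$$

where $\mathrm{chr}_H$ is the chromatic polynomial. We denote this number by $R=R(\Gamma)$.

Theorem 5.1 expands $A(nk)$ in terms of these stationary points, for every $k\in\mathcal C$ off a hypersurface. Theorem 5.3 shows that for almost every such $k$ the shortest recursion in $n$ has order exactly $R$. For trivalent graphs the growth rates are exponentials of complex Regge actions.

### Earlier Work

Garoufalidis and van der Veen [14] proved that a trivalent spin network has an asymptotic expansion along every ray, and asked for the geometric meaning of its terms. Real geometries were treated by Roberts [24] for the tetrahedron, and by Costantino and Marché [8] for trivalent graphs under non-degeneracy hypotheses. Hnybida [16] evaluated the action of the 20j symbol at its real stationary points. Section 5 answers the question of [14] for generic labels, whether or not a real geometry exists.

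Recursions for particular vertex amplitudes were derived in [6]. Theorem 4.3 is an analogue for spin networks of the AJ conjecture for knots [13].

Several of our tools come from elsewhere. The proof of Proposition 2.2 follows the strategy of Duistermaat and van der Kallen [10], which is to continue a period to infinity. Counting critical points by an Euler characteristic is done in [28, 7]. The corresponding count for recursions is due to Loeser and Sabbah [19] and is familiar for Feynman integrals [17, 3]. The degeneration in Lemma 4.2 is close to that of Matsubara-Heo and Telen [20], and the contour deformation in Theorem 5.1 is the saddle point method described by Pham [22].

For a particular integral, such counts only bound the rank from above. Equality in (4) requires the nonvanishing theorem and the description of the stationary points in Section 3.2.

## 2 Selection Rules

In this section we determine the rays along which the amplitude vanishes. We use only that $P$ has integer coefficients, constant term 1, and degree at most one in each variable.

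**Lemma 2.1.** *Let $P(\tau_1,\dots,\tau_r)$ have degree at most one in each variable, and put*
$$\theta=\frac1P\,\frac{d\tau_1}{\tau_1}\wedge\dots\wedge\frac{d\tau_r}{\tau_r}.$$
*For each nonzero term $c\tau^L$ of $P$ there are rational functions $g_i$ with $c\tau^L\theta=d\log g_1\wedge\dots\wedge d\log g_r$.*

*Proof.* Write $P=P_0+\tau_1P_1$. Modulo $d\tau_2,\dots,d\tau_r$ we have
$$P_0\,\frac{d\tau_1}{\tau_1P}=d\log\frac{\tau_1}{P},\qquad P_1\,\frac{d\tau_1}{P}=d\log P.$$
If $L_1=0$, use the first identity and apply induction to $P_0$. If $L_1=1$, use the second and apply induction to $P_1$. ∎

**Proposition 2.2.** *Suppose also that $P(0)=1$, and write $1/P=\sum b(m)\tau^m$. If $k\ne0$ is an integer vector in the cone spanned by the exponents of $P$, then $b(nk)\ne0$ for some $n\ge1$.*

*Proof.* Remove from $(\mathbb C^*)^r$ the zeros of $P$ and of the numerators and denominators of all the $g_i$, for all terms of $P$. On the remaining variety, $\varphi=\tau^k$ is a submersion to $\mathbb C^*$.

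Let $T$ be the torus $|\tau_i|=\varepsilon^{w_i}$, with $w_i>0$ linearly independent over $\mathbb Q$. For small $\varepsilon$, each removed polynomial has one dominant monomial on $T$. Thus $T$ avoids their zeros, and the series for $1/P$ converges on $T$. Integrating term by term over $T_z=T\cap\varphi^{-1}(z)$ gives
$$\int_{T_z}\frac{\theta}{d\log\varphi}=(2\pi i)^{r-1}\sum_{n\ge0}b(nk)z^n,\qquad z\in\varphi(T).$$

Suppose the right side is constant. Outside a finite set of values, $\varphi$ is a locally trivial fibration [29]. We may therefore transport the homology class of a generic $T_z$ to large real $z$. The integral is holomorphic in $z$, so it keeps the value $(2\pi i)^{r-1}$.

By Hardt's theorem [4, §9.3], $\varphi$ is semialgebraically trivial over some half-line $[s_0,\infty)$. Represent the transported class by a compact semialgebraic cycle, and let $Z_s$ be the $r$-chain it sweeps out over $[s,2s]$. Then

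$$\Big|\int_{Z_s}\theta\Big|=(2\pi)^{r-1}\log2\qquad(s\ge s_0).\tag{5}$$

We now estimate this integral. The maximum of $|g_i|^{\pm1}$ on $Z_s$ is a semialgebraic function of $s$, so $\log|g_i|=O(\log s)$ on $Z_s$. Expand each $d\log g_i$ as $d\log|g_i|+i\,d\arg g_i$. Up to a phase, each of the $2^r$ resulting products is the pullback of the volume form on a product of circles and of intervals of length $O(\log s)$.

The fibres of these maps form a semialgebraic family. Hence almost all of them are finite, with cardinality bounded independently of $s$. The area formula and Lemma 2.1 give
$$\int_{Z_s}|\tau^L\theta|=O(\log^rs)\qquad\text{for every exponent }L\text{ of }P.$$

Since $0$ is an exponent, $\alpha k$ is a convex combination of exponents for some $\alpha>0$. So $s^\alpha\le|\tau^k|^\alpha\le\max_L|\tau^L|$ on $Z_s$. It follows that $\int_{Z_s}|\theta|=O(s^{-\alpha}\log^rs)$, which contradicts (5). ∎

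**Theorem 2.3.** *Let $k\neq0$ be a label on any graph. If $k\in\mathcal C$, then $A(nk)\ne0$ for infinitely many $n$. Otherwise $A(nk)=0$ for all $n\ge1$.*

*Proof.* The second statement follows from (3). For the first, choose $n\ge1$ with $b(nk)\ne0$. Modulo a prime $p$,
$$P(\tau)^{-2}\equiv P(\tau)^{p-2}\,P(\tau_1^p,\dots,\tau_r^p)^{-1}.$$
The first factor on the right has constant term 1 and degree less than $p$ in each variable. Thus $A(pnk)\equiv b(nk)\pmod p$, and this is nonzero for all large $p$. ∎

For a trivalent graph, Seymour's theorem on sums of circuits [27] says that $k\in\mathcal C$ exactly when the spins are nonnegative and no spin in an edge cut exceeds the sum of the others. So the polygon inequalities across cuts are the only selection rules that persist under scaling. In particular, every bridgeless trivalent graph with all spins equal to $n$ has nonzero evaluation for infinitely many $n$.

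From now on $\Gamma$ is 3-edge-connected and has at least two vertices. Every valence $q_v$ is then at least three.

**Lemma 2.4.** *The simple loops span $\mathcal L_{\mathbb R}$.*

The proof is in Appendix A.1. Together with Theorem 2.3, it shows that no nonzero polynomial vanishes on the support of $A$.

## 3 Complex Stationary Points

We now write the amplitude as a period of an algebraic variety. We then describe the stationary points of the integrand and count them.

### 3.1 The Amplitude as a Period

Extend a label to all links by $k_{h\bar h}=-2j_e$. Then $\mathcal L$ is the lattice of integer weights on links whose sum at each half-edge is zero. Therefore
$$u^k=\prod_{\text{links}}[z_h|z_{h'}\rangle^{k_{hh'}}$$
depends only on the points $x_h=z_h^1/z_h^0$ of $\mathbb P^1$. It is a $\mathrm{PGL}_2$-invariant function without zeros on
$$\tilde U=\{x:\ x_h\ne x_{h'}\text{ for every link}\}.$$
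This variety is affine, being the complement of an ample divisor.

Fixing three half-edges at one vertex to be $0,1,\infty$ gives $\tilde U=\mathrm{PGL}_2\times U$. Here $U$ is smooth, affine, defined over $\mathbb Q$, and of dimension $d=2|E|-3$. The invariant form
$$\tilde\nu=\prod_e\frac{dx_h\wedge dx_{\bar h}}{(x_h-x_{\bar h})^2}$$
factors as $\eta\wedge\nu$. The form $\nu$ is a nowhere vanishing $d$-form on $U$, and in terms of the three chosen points
$$\eta=\frac{dx_1\wedge dx_2\wedge dx_3}{(x_1-x_2)(x_2-x_3)(x_1-x_3)}.$$

Let $\tilde\sigma\cong(S^2)^E$ be the real contour $x_{\bar h}=-1/\overline{x_h}$. The group SO(3) acts freely on $\tilde\sigma\cap\tilde U$. The quotient $\sigma$ is a real $d$-manifold which maps to $U$.

**Lemma 3.1.** *For $k\ge0$ we have $A(k)=N(k)I(k)$ where, with suitable orientations,*
$$N(k)=\frac{\prod_e(2j_e+1)!}{\prod_{\rm corners}k_{hh'}!},\qquad I(k)=(2\pi i)^{-|E|}\int_{\tilde\sigma}u^k\tilde\nu=(2\pi i)^{2-|E|}\int_\sigma u^k\nu.$$

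*Proof.* Since $[z|\check z\rangle=\langle z|z\rangle$, the product of brackets in (2) is $u^k\prod_e\langle z_e|z_e\rangle^{2j_e}$. Each radial integral gives $(2j_e+1)!$. Each factor of $\tilde\nu$ restricts to $dx\wedge d\bar x/(1+|x|^2)^2$, which is $\pm2\pi i$ times the normalized area form.

Finally, $\eta$ is closed, so it has the same integral over every SO(3) orbit. Take $x_1,x_2$ antipodal and integrate first over the circle of $x_3$. This gives $\pm(2\pi i)^2$. ∎

The one-form $\omega_k=d\log u^k$ is linear in $k$, so it is defined for all $k\in\mathcal L_{\mathbb C}$. Its zeros in $U$ are the *stationary points*.

### 3.2 Relation with Closed Polygons

For a link define
$$\Pi_{hh'}=\frac{|z_h\rangle[z_{h'}|}{[z_{h'}|z_h\rangle},\qquad \epsilon_{hh'}=\Pi_{hh'}-\tfrac12=-\epsilon_{h'h}.$$
Thus $\Pi_{hh'}$ projects onto the line $x_h$ along $x_{h'}$. Stationarity in $z_h$ says that $\sum_{h'}k_{hh'}\Pi_{hh'}=0$, summed over the links at $h$. The weights sum to zero, so this is equivalent to

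$$f_h\equiv2j_e\,\epsilon_{h\bar h}=\sum_{\text{corners }hh'}k_{hh'}\,\epsilon_{hh'}.\tag{6}$$

The traceless matrices $f_h$ then satisfy

$$f_{\bar h}=-f_h,\qquad\sum_{h\text{ at }v}f_h=0,\qquad-\det f_h=j_e^2.\tag{7}$$

They are vectors in $\mathbb C^3$ of lengths $j_e$ which close into a polygon at each vertex. We call a solution of the first two equations a *flow*. Flows form a vector space of dimension $3(|E|-|V|+1)$.

Let $W\subset U\times\mathcal L_{\mathbb C}$ be the scheme defined by $\omega_k(x)=0$, with all $j_e\ne0$.

**Proposition 3.2.** *$W$ is smooth and irreducible, of dimension $\dim\mathcal L_{\mathbb C}$.*

*Proof.* Let $\Phi$ be the variety of solutions $(f,j)$ of (7) with all $j_e\neq0$. It is an unramified cover of an open set of flows, hence smooth.

For any two edges there is a cycle through the first which avoids the second. So the rank three quadrics $\det f_h$ belonging to different edges are distinct irreducible polynomials on the space of flows. They are therefore independent modulo squares, and $\Phi$ is irreducible.

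A point of $\Phi$ determines $x_h$ as the eigenline of $f_h$ with eigenvalue $j_e$. Changing the sign of one $j_e$ exchanges $x_h$ and $x_{\bar h}$ and fixes all the other lines. Hence $x_h=x_{h'}$ cannot hold identically for a corner. The open set $\Phi^\circ$ on which $x\in\tilde U$ is thus dense.

It remains to solve (6) for $k$ at each vertex. Number the half-edges there $1,\dots,q$. The families of traceless matrices $f_h$ which preserve $x_h$ and sum to zero form a space of dimension $2q-3$.

The right side of (6) maps onto this space. Indeed, for $h\ge3$ the matrix $f_h$ is a combination of $\epsilon_{h1}$ and $\epsilon_{h2}$. After subtracting these contributions we are left with $f_1=-f_2$. This matrix preserves both $x_1$ and $x_2$, so it is a multiple of $\epsilon_{12}$. Taking eigenvalues on $x_h$ shows that every solution satisfies (1).

Thus (6) is a linear system of constant rank over $\Phi^\circ$. This identifies $\mathrm{PGL}_2\times W$, as a scheme, with an affine bundle over $\Phi^\circ$. Finally
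$$\dim W=3(|E|-|V|)+\sum_v\Big[\binom{q_v}2-2q_v+3\Big]=\sum_v\binom{q_v}2-|E|=\dim\mathcal L_{\mathbb C}.\qquad∎$$

The next lemma says that the functions $u^\delta$, $\delta\in\mathcal L$, distinguish the stationary points in a strong sense.

**Lemma 3.3.** *Let $x(k)$ and $x'(k)$ be holomorphic families of stationary points over a connected open subset of $\mathcal L_{\mathbb C}$ on which all $j_e\neq0$. If $u^\delta(x')/u^\delta(x)$ is constant for every $\delta\in\mathcal L$, then $x=x'$.*

*Proof.* By Proposition 3.2 the graph of $x$ is Zariski dense in $W$.

Let $\lambda$ be the cross-ratio of four half-edges at a vertex. Both $\lambda$ and $1-\lambda$ have the form $\pm u^\delta$. Moreover $\lambda$ is not constant on $W$, since changing the sign of one spin moves exactly one of the four points. The relations $\lambda(x')=c_1\lambda(x)$ and $1-\lambda(x')=c_2(1-\lambda(x))$ then force $c_1=c_2=1$.

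So at each vertex there is $g_v\in\mathrm{PGL}_2$ with $x'_h=g_vx_h$. By (6), $f'_h=g_vf_hg_v^{-1}$. If $h$ is at $v$ and $\bar h$ is at $w$, then $g_v^{-1}g_w$ centralizes $f_h$. Therefore

$$g_v^{-1}g_w=t_e\Pi_{h\bar h}+\Pi_{\bar hh}\quad\text{in }\mathrm{PGL}_2,\qquad t_e\in\mathbb C^*.\tag{8}$$

Lift the $g_v$ to $\mathrm{SL}_2$. The corner brackets are unchanged, while $[z_h|z_{\bar h}\rangle$ is multiplied by $\pm t_e^{-1/2}$. Hence

$$u^\delta(x')=\pm\,u^\delta(x)\prod_et_e^{\,j_e(\delta)}.\tag{9}$$

There is a label with $j_e=1$ and all other spins zero: at each end of $e$, put weights $1,1,-1$ on a triangle of corners $ha,hb,ab$. So every $t_e$ is constant.

The product of the matrices (8) around any cycle is the identity. By density this holds, with the same constants $t_e$, on all of $\Phi$.

Given $e$, choose edge-disjoint paths $P_1,P_2$ in $\Gamma-e$ joining its ends. Adding a small flow around $e\cup P_2$ changes $f$ arbitrarily on $e$ and not at all on $P_1$. The relation for $e\cup P_1$ then shows that (8) is independent of $f_h$, so $t_e=1$. All the $g_v$ are thus equal. They fix $0,1,\infty$, so they are the identity. ∎

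### 3.3 Counting

A *cluster* is a set $S$ of at least two half-edges which is connected in $H$ and contains at most one of the three fixed half-edges. Let $r_S(k)$ be the sum of $k$ over the links inside $S$. We call $k$ *non-resonant* if $r_S(k)\ne0$ for every cluster. This implies that all $j_e\neq0$.

**Lemma 3.4.** *$U$ has a smooth projective compactification $X$ whose boundary $D$ is a simple normal crossing divisor with one component $D_S$ for each cluster. The residue of $\omega_k$ along $D_S$ is $r_S(k)$, and $r_S$ is a nonzero linear form.*

*Proof.* The variety $U$ is the complement in $(\mathbb P^1)^d$ of the loci $Z_S$ on which the points of a cluster coincide. Any nonempty intersection of these loci is the transverse intersection of the smallest ones containing it, which belong to disjoint clusters. So the $Z_S$ form a building set. Blowing them up in order of increasing dimension gives a smooth variety with simple normal crossing boundary [18].

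A bracket vanishes along $D_S$ to order one if its link lies in $S$, and to order zero otherwise. This gives the residue.

Let $c_{hh'}$ be 1 on links with exactly one end in $S$, and 0 on the others. Summing the weights at the half-edges of $S$ gives $2r_S=-\sum c_{hh'}k_{hh'}$. If this vanishes on $\mathcal L$, then $c_{hh'}=\phi_h+\phi_{h'}$ for some function $\phi$.

Every half-edge lies in a triangle of corners, on which $c$ is $(0,0,0)$ or $(1,1,0)$. So $\phi$ takes only the values 0 and 1, and $\phi_h=1$ forces $c=1$ on every link at $h$. Since $S$ is connected with at least two elements, $\phi=0$ on $S$.

Every neighbour of $S$ outside $S$ therefore has $\phi=1$, and all of its own neighbours lie in $S$. As $H$ is connected, the complement of $S$ contains no link. But it contains two of the fixed half-edges, which is a contradiction. ∎

We call $k\in\mathcal L_{\mathbb C}$ *regular* if it is non-resonant, has no zero entry, and has only non-degenerate stationary points.

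**Theorem 3.5.** *A non-resonant $k$ has exactly $R=-\frac12\mathrm{chr}_H'(2)$ stationary points, counted with multiplicity. Every $k$ outside a homogeneous hypersurface is regular.*

*Proof.* As a section of $\Omega_X^1(\log D)$, the form $\omega_k$ has no zeros on $D$. Its zero scheme is compact and lies in the affine variety $U$, so it is finite. Its length is the top Chern number of $\Omega^1_X(\log D)$, which is $(-1)^d\chi(U)=-\chi(U)$ [28, 7].

Every intersection of the hypersurfaces removed from $(\mathbb P^1)^d$ is empty or a power of $\mathbb P^1$, and $\chi(\mathbb P^1)=2$. By inclusion–exclusion, $\chi(U)$ is the value at $t=2$ of the polynomial counting proper $t$-colourings of $H$ with three prescribed colours on the fixed triangle. That polynomial is $\mathrm{chr}_H(t)/\big(t(t-1)(t-2)\big)$.

The last statement follows from Lemma 3.4, Proposition 3.2 and generic smoothness, since regularity is invariant under scaling. ∎

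### 3.4 Illustration

To compute $R$, apply inclusion–exclusion to the links $h\bar h$. For $F\subset E$, let $d_v$ be its degree at $v$, and let $a_s(F)$ count the partitions of $F$ into $s$ matchings. In terms of falling factorials,
$$\mathrm{chr}_H(t)=\sum_F(-1)^{|F|}\Big(\sum_sa_s(F)\,(t)_s\Big)\prod_v(t-d_v)_{q_v-d_v}.$$
A vertex with $d_v\le2$ contributes a factor $t-2$ to the product. A vertex with $d_v\ge3$ makes the inner sum vanish at $t=2$. So a term can have a simple zero only if all $d_v\ge3$, and

$$R=\sum_{F:\ \text{all }d_v\ge3}r(F)\prod_v\frac{(q_v-3)!}{(d_v-3)!},\qquad r(F)=\sum_s(-1)^{|F|-s}(s-3)!\,a_s(F).\tag{10}$$

We list the $a_s$ in decreasing order of $s$, starting from $s=|F|$.

For the tetrahedron they are $1,3,3,1$, so $R=2$. For the 9j symbol they are $1,18,105,234,186,42,2$, so $R=8$. This agrees with the quartic equation of Haggard and Littlejohn [15], each root of which gives a pair of mirror images. For the scalar product of two 4-valent intertwiners, $R=1+4=5$.

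For the 4-simplex, $F$ is $K_5$ with a matching removed. Partitions of $F$ correspond to matchings of the Petersen graph with the corresponding vertices deleted.

| Edges removed | Copies | $a_s(F)$ | $r(F)$ |
|---|---|---|---|
| 0 | 1 | 1, 15, 75, 145, 90, 6 | 288 |
| 1 | 10 | 1, 12, 45, 58, 18 | 48 |
| 2 | 15 | 1, 10, 29, 24, 2 | 8 |

Thus the 20j symbol has $R=288+480+120=888$.

## 4 Recursion Relations

In this section we show that every recursion relation comes from integration by parts on $U$.

Let $K=\mathbb Q(k)$ be the field of rational functions on $\mathcal L$. Let $\mathcal F$ be the space of functions $\mathcal L\to\mathbb C$, modulo those annihilated by a nonzero polynomial in $\mathbb Q[k]$. It is a vector space over $K$, and the rank of $A$ is the dimension of the span of its translates in $\mathcal F$. Since $A$ takes integer values, allowing complex coefficients would not change the rank.

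Extend $I$ by zero to all labels. Off finitely many hyperplanes, $k\ge0$ if and only if $k+\delta\ge0$. Also $N(k+\delta)/N(k)$ is a rational function. So $A$ and $I$ have the same rank.

With $\Omega^\bullet$ denoting regular algebraic forms, put
$$\nabla=d+\omega_k\wedge{},\qquad M=\Omega^d(U_K)/\nabla\Omega^{d-1}(U_K).$$
The lattice acts on $M$ by $T_\delta\alpha(k)=u^\delta\alpha(k+\delta)$. Define a $K$-linear map $\mathrm{per}:M\to\mathcal F$ by
$$\mathrm{per}(\alpha)(k)=(2\pi i)^{-|E|}\int_{\tilde\sigma}u^k\,\eta\wedge\alpha(k)$$
when all corner entries of $k$ exceed a large constant, and by zero otherwise.

For such $k$ the factor $u^k$ cancels all poles along the corner divisors. So the integral exists, and it vanishes on $\nabla$-exact forms by Stokes' theorem. The class in $\mathcal F$ does not depend on the constant. The map per turns $T_\delta$ into translation by $\delta$, and $\mathrm{per}(\nu)=I$. By Theorem 2.3 and Lemma 2.4,

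$$\mathrm{per}(\nu)\ne0.\tag{11}$$

**Lemma 4.1.** $\dim_KM=R$. *In particular $R\ge1$.*

*Proof.* We use the following standard theorem [9, 11]. Let $U=X\setminus D$ be affine of dimension $d$, with $X$ smooth projective and $D$ a normal crossing divisor. If no residue of a logarithmic one-form $\omega$ along a component of $D$ is an integer, then $(\Omega^\bullet(U),d+\omega\wedge{})$ has cohomology only in degree $d$, of dimension $(-1)^d\chi(U)$.

Embed $K$ in $\mathbb C$. By Lemma 3.4 the residues become transcendental numbers, so the theorem applies. The last statement follows from (11). ∎

We now take the classical limit of $M$. Let $\mathcal O\subset K$ consist of the rational functions of degree at most zero. It is a discrete valuation ring with uniformizer $\hbar=1/J$, where $J$ is the sum of the corner entries of $k$. Its residue field $\kappa$ is the function field of the hyperplane $J=1$.

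Let $\mathcal J$ be the coordinate ring of the zero scheme of $\omega_{k/J}$ in $U_\kappa$. By Proposition 3.2 and Theorem 3.5, $\mathcal J$ is a *field* of degree $R$ over $\kappa$. The span of the $u^\delta$ is a subfield. By Lemma 3.3 it separates the $R$ geometric points, so it is all of $\mathcal J$. Choose labels $\delta_1=0,\delta_2,\dots,\delta_R$ such that the $u^{\delta_a}$ form a basis.

**Lemma 4.2.** *The image $M_{\mathcal O}$ of $\Omega^d(U_{\mathcal O})$ in $M$ is a free $\mathcal O$-module with basis $u^{\delta_a}\nu$. Moreover $M_{\mathcal O}/\hbar M_{\mathcal O}=\mathcal J\nu$, and $T_\delta$ acts on this quotient as multiplication by $u^\delta$.*

*Proof.* Consider $\Omega^\bullet(U_{\mathcal O})$ with differential $\hbar\nabla=\hbar\,d+\omega_{k/J}\wedge{}$. Modulo $\hbar$ it is the Koszul complex of a one-form with isolated zeros. That complex has cohomology only in degree $d$, where it is $\mathcal J\nu$.

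The long exact sequence for multiplication by $\hbar$ now shows that the top cohomology over $\mathcal O$ is torsion free, with reduction $\mathcal J\nu$. Being torsion free, it embeds in $M$ and equals $M_{\mathcal O}$.

A linear relation among the $u^{\delta_a}\nu$ could be rescaled to have a nontrivial reduction modulo $\hbar$. So they are independent, and by Lemma 4.1 they are a basis of $M$. The same rescaling shows that an element of $M_{\mathcal O}$ has all its coordinates in $\mathcal O$. Finally, translations preserve $\mathcal O$ and act trivially on $\kappa$. ∎

**Theorem 4.3.** *The map $\mathrm{per}$ is an isomorphism from $M$ onto the span of the translates of $I$. Hence $A$ has rank exactly $R$.*

*Furthermore, let $p_\delta\in\mathbb Q[k]$ be finitely many homogeneous polynomials of a common degree. Then $\sum p_\delta u^\delta$ vanishes on $W$ if and only if there is a relation $\sum\tilde p_\delta(k)I(k+\delta)=0$ in $\mathcal F$ in which each $\tilde p_\delta-p_\delta$ is a rational function of lower degree.*

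*Proof.* The kernel $M'$ of per is a subspace stable under every $T_\delta$. Suppose it is nonzero. Then the image of $M'\cap M_{\mathcal O}$ in $\mathcal J$ is nonzero and stable under multiplication by every $u^\delta$. It is thus a nonzero ideal in a field, so it is all of $\mathcal J$.

By Nakayama's lemma $M'=M$, which contradicts (11). So per is injective, and its image has basis $I(k+\delta_a)$.

For the second statement, divide the $p_\delta$ by a power of $J$ so that they have degree zero. By Lemma 4.2, $\sum p_\delta u^\delta$ vanishes in $\mathcal J$ exactly when $\sum p_\delta u^\delta\nu\in\hbar M_{\mathcal O}$. Since per is injective and the $u^\delta\nu$ span $M_{\mathcal O}$, this is the stated condition. ∎

The classical limits of the recursion relations are therefore precisely the relations satisfied by the $u^\delta$ at the stationary points.

## 5 Semi-classical Limit

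We now fix a regular label $k\in\mathcal C$ and study $I(nk)$ for large $n$. The factor $N(nk)$ is given by Stirling's formula.

Let $x_1,\dots,x_R$ be the stationary points, and put $\Lambda_a=u^k(x_a)$. Let $\Delta_a$ be the determinant of minus the Hessian of $\log u^k$ at $x_a$, in coordinates in which $\nu$ is the standard volume form at that point.

### 5.1 Asymptotic Evaluation

Put $U_r=\{|u^k|\le r\}\subset U$. All corner entries of $k$ are positive, so the part of $\sigma$ on which $|u^k|\ge r$ is compact for $r>0$. Hence $\sigma$ defines a class in $H_d(U,U_r;\mathbb Z)$. Define

$$\rho=\inf\{r>0:\ [\sigma]=0\text{ in }H_d(U,U_r;\mathbb Z)\}.\tag{12}$$

This is the lowest level to which the contour can be pushed.

**Theorem 5.1.** *For every regular label $k\in\mathcal C$ we have $\rho>0$. There are integers $m_a$, not all zero, such that to all orders in $1/n$*

$$I(nk)\sim\frac{\sqrt{2\pi}}{i^{|E|}\,n^{|E|-3/2}}\sum_{|\Lambda_a|=\rho}m_a\,\frac{\Lambda_a^n}{\sqrt{\Delta_a}}\Big(1+\sum_{s\ge1}\frac{c_{a,s}}{n^s}\Big).\tag{13}$$

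*The numbers $\Lambda_a$, $\Delta_a$ and $c_{a,s}$ lie in the number field $\mathbb Q(x_a)$.*

*Proof.* The form $u^{nk}\nu$ is closed, and $\int_\sigma|\nu|$ is finite. So if $[\sigma]=0$ in $H_d(U,U_r)$, then $I(nk)=O(r^n)$.

Since $\sum_e2j_e$ equals the sum of the corner entries, $N(nk)$ grows at most exponentially. If $\rho$ were zero, the integers $A(nk)$ would tend to zero. This contradicts Theorem 2.3.

Choose a Hermitian metric on the dual of $\Omega_X^1(\log D)$. It induces a complete Riemannian metric on $U$. Since $\omega_k$ has no zeros on $D$, the gradient of $\log|u^k|$ is bounded away from zero outside a compact set. So this function satisfies the Palais–Smale condition, and Morse theory applies [21].

Its critical points are the $x_a$, each of index $d$. For small $\varepsilon$, the group $H_d(U_{\rho+\varepsilon},U_{\rho-\varepsilon})$ is therefore freely generated by steepest descent discs $D_a$ at the points with $|\Lambda_a|=\rho$.

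By (12), $[\sigma]$ is nonzero in $H_d(U,U_{\rho-\varepsilon})$ and zero in $H_d(U,U_{\rho+\varepsilon})$. The exact sequence of the triple gives $[\sigma]=\sum m_a[D_a]$ in $H_d(U,U_{\rho-\varepsilon})$, with the $m_a$ not all zero. Hence
$$\int_\sigma u^{nk}\nu=\sum_am_a\int_{D_a}u^{nk}\nu+O\big((\rho-\varepsilon)^n\big).$$

By Laplace's method, each integral on the right has a full expansion with leading term $\Lambda_a^n(2\pi/n)^{d/2}\Delta_a^{-1/2}$. Its relative corrections are rational expressions in the Taylor coefficients of $\omega_k$ and $\nu$ at $x_a$. Lemma 3.1 now gives (13), after absorbing a sign into the $m_a$. ∎

### 5.2 The Shortest Recursion

Terms in (13) could cancel if two critical values coincide. The following lemma, proved in Appendix A.2, shows that this is rare. Densities are taken among lattice points in large balls.

**Lemma 5.2.** *The regular labels for which two critical values coincide have density zero.*

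**Theorem 5.3.** *Every label $k\in\mathcal C$ outside a set of density zero is regular and has the following properties.*

*(a) The numbers $\Lambda_1,\dots,\Lambda_R$ are distinct and form a full set of Galois conjugates over $\mathbb Q$.*

*(b) The shortest linear recursion for $n\mapsto A(nk)$ with polynomial coefficients has order exactly $R$. The corresponding recursion for $I(nk)$ has characteristic roots $\Lambda_1,\dots,\Lambda_R$.*

*(c) $\limsup_n|I(nk)|^{1/n}=\rho$.*

*Proof.* The variety $W$ is irreducible and defined over $\mathbb Q$. By Hilbert's irreducibility theorem, the Galois group of $\mathbb Q$ permutes the stationary points transitively for all $k$ outside a thin set. Thin sets have density zero [26, Chapters 9 and 13]. Together with Lemma 5.2, this proves (a).

A nontrivial combination of the sequences $\Lambda_a^n$, for distinct numbers $\Lambda_a$ of modulus $\rho$, is not $o(\rho^n)$. So (13) gives (c).

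For (b), let $\mathbf I(k)$ be the column vector with entries $I(k+\delta_a)$. Let $\delta$ run over a basis of $\mathcal L$ and its negatives. By Lemma 4.2 there are matrices $G_\delta$ over $\mathcal O$, and a nonzero polynomial $p$ divisible by their denominators, such that
$$\mathbf I(k+\delta)=G_\delta(k)\,\mathbf I(k)\qquad\text{whenever }p(k)\ne0.$$
The reduction of $G_\delta$ modulo $\hbar$ has eigenvectors $(u^{\delta_b}(x_a))_b$ with eigenvalues $u^\delta(x_a)$.

Discard the labels at which these eigenvectors are dependent, or at which the top homogeneous part of $p$ vanishes. They lie in a hypersurface. For any remaining $k$, translate a fixed lattice path from $0$ to $k$ by $nk$. For large $n$ it avoids the zeros of $p$, and gives
$$\mathbf I((n+1)k)=G(n)\,\mathbf I(nk).$$
The matrix $G(n)$ has entries in $\mathbb Q(n)$ and a limit $G(\infty)$ with eigenvalues $\Lambda_a$. By (a), the characteristic polynomial of $G(\infty)$ is irreducible over $\mathbb Q$.

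Consider a subspace of row vectors in $\mathbb Q(n)^R$ which is stable under $v(n)\mapsto v(n+1)G(n)$. The limits at infinity of its bounded elements form a $G(\infty)$-invariant subspace of $\mathbb Q^R$ of the same dimension. So it is zero or everything.

The vectors with $v(n)\mathbf I(nk)=0$ for large $n$ form such a subspace. By Theorem 2.3 it does not contain $e_1=(1,0,\dots,0)$, so it is zero. The iterates of $e_1$ span another such subspace, which must be everything. The translates of $n\mapsto I(nk)$ therefore span a space of dimension exactly $R$ over $\mathbb Q(n)$.

The vectors $e_1G(\infty)^s$, $0\le s<R$, are a basis of $\mathbb Q^R$. So the monic recursion of order $R$ tends to the characteristic polynomial of $G(\infty)$. Finally, $N((n+1)k)/N(nk)$ is rational in $n$, so $A(nk)$ has the same order. ∎

### 5.3 Geometrical Interpretation

Let $J_v$ be the sum of the spins at $v$, and write $j_h$ for the spin of the edge containing $h$. As in [16], normalize the amplitude by dividing each intertwiner by $\big((J_v+1)!/\prod k_{hh'}!\big)^{1/2}$. By Stirling's formula, the normalized amplitude at $nk$ is $\beta^nI(nk)$ times a factor of power growth, where
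$$\beta^{-2}=\prod_{\rm corners}\Big(\frac{J_v\,k_{hh'}}{4j_hj_{h'}}\Big)^{k_{hh'}}.$$

If $\Gamma$ is trivalent, a stationary point places a non-degenerate complex triangle at each vertex, by (7). When $\Gamma$ is also planar these are the faces of the dual polyhedron. Let $\Theta_e$ be the complex dihedral angle between the two triangles along $e$, defined modulo $\pi$. Its sign convention is fixed in the proof below.

**Proposition 5.4.** *Let $k\in\mathcal C$ be a regular label.*

*(a) If $\Gamma$ is trivalent, then $(\beta\Lambda_a)^2=\pm e^{2iS_a}$, where $S_a=\sum_ej_e\Theta_e$ is the Regge action of $x_a$.*

*(b) For any valence, $\beta\rho\le1$. Equality is possible only on a semialgebraic set of labels of codimension at least $\sum_v\binom{q_v-2}{2}$.*

*Proof.* (a) Let $x=x_a$, and let $x'_h=x_{\bar h}$ be its mirror image, with flow $-f$. For a corner, the closure relation gives
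$$\frac{[z_h|z_{h'}\rangle[z_{\bar h}|z_{\bar h'}\rangle}{[z_h|z_{\bar h}\rangle[z_{h'}|z_{\bar h'}\rangle}=\operatorname{tr}(\Pi_{h\bar h}\Pi_{\bar h'h'})=\frac12-\frac{\operatorname{tr}f_hf_{h'}}{4j_hj_{h'}}=\frac{J_vk_{hh'}}{4j_hj_{h'}}.$$
Hence $u^k(x)u^k(x')=\pm\beta^{-2}$.

On the other hand, $x'_h=g_vx_h$, where $g_v$ is the half-turn about the normal to the triangle at $v$. The product (8) of two such half-turns is a rotation through twice the dihedral angle. We fix the sign of that angle by $t_e=e^{-2i\Theta_e}$. Then (9) gives $u^k(x)/u^k(x')=\pm e^{2iS_a}$. Multiplying the two identities proves (a).

(b) On $\tilde\sigma$ the points $x_h$ are unit vectors $n_h=-n_{\bar h}$. There $|u^k|^2=\prod s_{hh'}^{k_{hh'}}$ over corners, where $s_{hh'}=(1-n_h\cdot n_{h'})/2$. At each vertex,
$$\sum_{\rm corners}\frac{k_{hh'}}{J_v}\cdot\frac{4j_hj_{h'}s_{hh'}}{J_vk_{hh'}}=1-\frac{|\sum_hj_hn_h|^2}{J_v^2}\le1.$$
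The weights $k_{hh'}/J_v$ sum to one, so the weighted arithmetic–geometric mean inequality gives $\beta|u^k|\le1$.

Equality requires that $j_hn_h$ be a real flow and that $k_{hh'}=4j_hj_{h'}s_{hh'}/J_v$. Such labels are parametrized by real flows modulo rotations, so they form a set of dimension at most $3(|E|-|V|)$. The dimension formula in Proposition 3.2 gives the codimension. For all other labels, compactness gives $\beta\rho\le\beta\max_{\tilde\sigma}|u^k|<1$. ∎

For the 4-simplex, the real flows are the vector geometries of [2], and the real stationary points studied in [16] lie over them. They account for at most 15 of the 20 dimensions of labels. For generic labels the normalized 20j symbol decays exponentially, at a rate set by some of its 888 complex stationary points.

## 6 Conclusion

We have shown that the recursion relations of a spin network see every complex solution of its classical equations exactly once. The loops of the generating functional determine the rays on which the amplitude is nonzero, and along almost every such ray the complex solutions determine its growth.

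Some questions remain open.

- The volume conjecture for classical spin networks [1] predicts the growth rate of a bridgeless trivalent graph with equal spins. Theorem 2.3 shows that this rate is nonzero. We have not proved the predicted value: equal spins are usually resonant, so Theorem 5.1 does not apply to them.

- The level $\rho$ and the integers $m_a$ are defined by the homology class of the contour. We do not have a combinatorial rule which selects the dominant complex geometries.

- Simplicity or shape matching constraints restrict the labels to a subvariety of $\mathcal L_{\mathbb C}$. It would be useful to know how many stationary points survive such a restriction, and whether the rank drops accordingly.

## Appendix A: Proofs

### A.1 Proof of Lemma 2.4

Call a subgraph *even* if all its degrees are even. Any pairing of its half-edges at each vertex is a collection of edge-disjoint simple loops.

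Given $e$, choose edge-disjoint paths $P_1,P_2$ in $\Gamma-e$ joining its ends. The combination of even subgraphs
$$(e\cup P_1)+(e\cup P_2)-(P_1\cup P_2)$$
has $j_e=1$ and all other spins zero. It is therefore enough to obtain the labels whose spins all vanish.

These are spanned by the vectors $(ab)+(cd)-(ac)-(bd)$, for four half-edges at one vertex. Indeed, a function $\phi$ on the corners of a vertex which annihilates these vectors has the form $\psi_a+\psi_b$, with $2\psi_a=\phi_{ab}+\phi_{ac}-\phi_{bc}$. If the four edges lie in an even subgraph, such a vector is the difference of two pairings of that subgraph.

Over $\mathbb F_2$, even subgraphs are the orthogonal complement of cuts. So a set of edges lies in an even subgraph exactly when it contains no odd cut. Divide the half-edges at $v$ into blocks, according to the component of $\Gamma-v$ they lead to. Each block has at least three elements, and a cut made of edges at $v$ is a union of blocks.

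The only obstruction is thus that three of the four half-edges, say $a,b,c$, form a block. In that case choose $d'\ne d$ in the block of $d$. Then
$$(ab)+(cd)-(ac)-(bd)=\big[(ab)+(dd')-(ad')-(bd)\big]-\big[(ac)+(dd')-(ad')-(cd)\big],$$
and neither bracket is obstructed. ∎

### A.2 Proof of Lemma 5.2

Non-regular points lie in a homogeneous hypersurface. So it suffices to count labels in the dilates $tB$ of a small closed ball $B\subset\mathcal L_{\mathbb R}$ which avoids that hypersurface. Over a complex neighbourhood of $B$ the stationary points form holomorphic families. Fix two distinct families and write
$$\frac{u^\delta(x'(y))}{u^\delta(x(y))}=\exp\ell_y(\delta),$$
where $\ell_y$ is linear in $\delta$ and analytic in $y$.

Put $s(y)=\ell_y(y)$. Both points are stationary, so the differential of $s$ at $y$ is $\ell_y$. For a label $k=ty$, the ratio of the two critical values is $\exp(t\,s(y))$.

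By Lemma 3.3 there is a label $\delta$ for which $\ell_y(\delta)$ is not constant on $B$. Fix an integer $b$. Suppose the two critical values coincide both at $k=ty$ and at $k+a\delta\in tB$, where $1\le a\le b$. Taylor's formula gives
$$\exp\big(a\,\ell_y(\delta)\big)=1+O(1/t).$$
The set of $y\in B$ at which the left side equals 1 for some $a\le b$ is compact and has measure zero. So such labels $k$ make up a vanishing proportion of $tB\cap\mathcal L$ as $t\to\infty$.

The remaining coincidences are more than $b$ steps apart in the direction $\delta$, so their upper density is at most $1/b$. Since $b$ is arbitrary, the lemma follows. ∎
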